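\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\Sine}{\mathrm{Sine}_\beta}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Spacings in Ensembles of Growing Degree]{Spacings in Invariant Ensembles of Growing Degree:\\ the Sharp Threshold for Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\beta$-ensembles of $N$ eigenvalues whose potential is an arbitrary confining polynomial of degree at most $d_N$, with no condition on its coefficients or its equilibrium measure. We prove that the empirical spacing distribution of the whole unfolded spectrum converges to the Gaudin--Mehta law in expected Kolmogorov distance, uniformly over all such potentials, if and only if $d_N=o(N)$. The result holds for every $\beta>0$ and for all semiclassical weights of degree $o(N)$. It is derived from fixed energy universality outside a vanishing fraction of the spectrum.
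\end{abstract}

\subjclass[2020]{60B20, 15B52}
\keywords{invariant ensembles, $\beta$-ensembles, spacings, universality, semiclassical weights}

\maketitle

\section{Introduction}

Wigner's comparison of nuclear energy levels with the eigenvalues of a large random matrix is a statement about spacings. The density of levels depends on the system. Once it has been divided out, a procedure known as \emph{unfolding}, the histogram of distances between neighbouring levels should depend only on a symmetry index $\beta\in\{1,2,4\}$. For Gaussian matrices the limiting law $F_\beta$ was found by Gaudin, Mehta and Dyson, see \cite{Mehta}.

The classical testing ground for this prediction is the class of orthogonal, unitary and symplectic invariant ensembles, whose eigenvalues have a joint density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_ie^{-V(\lambda_i)}$. Bulk universality was proved for $\beta=2$ by Pastur and Shcherbina \cite{PS} and by Deift et al.\ \cite{DKMVZ}, and under weak local hypotheses by Levin and Lubinsky \cite{LL}. The cases $\beta=1,4$ were treated by Deift and Gioev \cite{DG} and by Shcherbina \cite{Sh1}. For general $\beta$ we refer to \cite{BEY,Sh2,BFG,LS}. Each of these results starts from a model whose macroscopic behaviour is under control. Typically $V=NV_0$ for a fixed function $V_0$ with a regular equilibrium measure.

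The histogram of a single spectrum was studied by Katz and Sarnak \cite{KS}, who proved its convergence in expected Kolmogorov distance for the classical compact groups, and by Soshnikov \cite{So}. Schubert \cite{Sch}, whose paper is our starting point, obtained this convergence for invariant ensembles with $\beta=1,2,4$. Her theorem concerns a shrinking window in the bulk and assumes that the correlation kernels converge uniformly there. Schubert and Venker \cite{SV} treated the whole unfolded spectrum for $\beta=2$ and regular potentials.

We ask how complicated the potential may be before the spacing law fails. Let $V$ be \emph{any} confining polynomial of degree at most $d_N$. The spectrum may then have a growing number of components, of unrelated sizes and with singular points of any order, and there need not be a limiting density. Let $\sigma_N$ be the empirical distribution of all the unfolded spacings. Our Main Theorem states that, for every $\beta>0$,
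\[
\lim_{N\to\infty}\ \sup_{\deg V\le d_N}\E\Big(\sup_{s\ge0}\Big|\int_0^sd\sigma_N-F_\beta(s)\Big|\Big)=0
\qquad\Longleftrightarrow\qquad d_N=o(N).
\]
The theorem also allows $o(N)$ hard edges, jumps and root singularities with arbitrary exponents. To our knowledge no result of this uniformity was known, even for $\beta=2$.

The proof uses neither an equilibrium measure nor orthogonal polynomials. We first show that, for an arbitrary weight, the Stieltjes transform $\sum_i(\lambda_i-z)^{-1}$ has fluctuations of the optimal order $1/|\Im z|$. Bounds of this order were obtained by Bourgade, Mody and Pain \cite{BMP} for regular one-cut potentials, and concentration inequalities for arbitrary weights at $\beta=2$ by Breuer and Duits \cite{BD}. We redistribute the points of two independent samples, in the spirit of Sheffield's cluster swapping \cite{Shef}, and apply the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec \cite{KL}. This bound turns the first loop equation (cf.\ \cite{J}) into an approximate Riccati equation. Its right hand side is a rational function $Q$, about which we know nothing but its degree. The Main Estimate shows that all but $o(N)$ eigenvalues nevertheless lie where $Q$ is negative and almost constant over many spacings. At such points we identify the limit by the theorem of Bourgade and Huang \cite{BH} that the loop equations characterise the $\Sine$ process.

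Section 2 describes the setting and Section 3 states the results. The concentration bound is proved in Section 4, and the Riccati equation is studied in Section 5. Section 6 contains the Main Estimate. The proof of the Main Theorem is finished in Section 7.

\section{The Ensembles and the Unfolded Spacing Distribution}

Fix $\beta>0$. A \emph{weight} is a measurable function $w:\R\to[0,\infty)$ with positive integral and finite moments of all orders. It defines a probability measure on $\R^N$,
\begin{equation}\label{ens}
d\mathbb P_{N,w}=\frac1{Z_{N,w}}\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^Nw(\lambda_i)\,d\lambda_i ,
\end{equation}
whose expectation we denote by $\E$.

\begin{definition}
Let $d\ge1$. A weight $w$ is \emph{semiclassical of degree at most $d$}, written $w\in\mathcal W_d$, if there are real polynomials $A$ and $B\not\equiv0$ of degree at most $d$ such that $(Bw)'=Aw$ in the sense of distributions on $\R$.
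\end{definition}

We call a real polynomial \emph{confining} if it has positive even degree and positive leading coefficient. If $V$ is confining, then $e^{-V}\in\mathcal W_{\deg V}$. More generally, consider a weight
\[
w(x)=\theta(x)\,e^{-V(x)}\prod_{j=1}^k|x-a_j|^{\gamma_j},\qquad\gamma_j>-1,
\]
where $V$ is a polynomial and $\theta\ge0$ is a step function with jumps only at the distinct real points $a_j$. Taking $B=\prod_j(x-a_j)$ shows that $w\in\mathcal W_{\deg V+k}$. This includes the Laguerre and Jacobi type weights with polynomial potentials.

Since there may be no limiting density, we unfold by the mean density at finite $N$.

\begin{definition}
Let $\rho=\E\sum_i\delta_{\lambda_i}$ and $\cN(x)=\rho((-\infty,x])$. The \emph{unfolded eigenvalues} $\xi_1\le\dots\le\xi_N$ are the numbers $\cN(\lambda_i)$ in increasing order. We set
\[
\sigma_N=\frac1N\sum_{i=1}^{N-1}\delta_{\xi_{i+1}-\xi_i}.
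\]
\end{definition}

The function $\cN$ is continuous, so the intensity of the $\xi_i$ is Lebesgue measure on $[0,N]$.

\begin{remark}
Unless stated otherwise, constants $C$ depend only on $\beta$ and on their subscripts. In particular they do not depend on $N$, $d$ or $w$. We write $D(z,r)$ for an open disc, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\eta=|\Im z|$. We also put
\[
\kappa=\frac2\beta-1,\qquad S(z)=\sum_{i=1}^N\frac1{\lambda_i-z}.
\]
\end{remark}

\section{The Limiting Process and the Main Theorem}

The $\Sine$ process is the bulk limit of the Gaussian $\beta$-ensemble \cite{VV1}. It is stationary. Normalise it to have intensity one, list its points $x_i$ in increasing order, and define
\[
F_\beta(s)=\E\,\#\{i:\ x_i\in[0,1),\ x_{i+1}-x_i\le s\}.
\]
For $\beta=1,2,4$ this is the Gaudin--Mehta distribution function considered in \cite{Sch}. Given their number, the points in a bounded interval have a joint density \cite{DHLM}. Hence $F_\beta$ is continuous and $F_\beta(0)=0$. Gaps of any length have positive probability \cite{VV2}, so $F_\beta(s)<1$ for all $s$. We abbreviate
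\[
\Delta_N(w)=\E\Big(\sup_{s\ge0}\Big|\int_0^sd\sigma_N-F_\beta(s)\Big|\Big).
\]

\begin{theorem}[Main Theorem]\label{main}
Let $\beta>0$ and let $d_N\ge2$ be integers. The following are equivalent as $N\to\infty$.
\begin{enumerate}[(i)]
\item $d_N/N\to0$.
\item $\sup\{\Delta_N(w):\ w\in\mathcal W_{d_N}\}\to0$.
\item $\sup\{\Delta_N(e^{-V}):\ V\text{ a confining polynomial of degree at most }d_N\}\to0$.
\end{enumerate}
\end{theorem}

Below the threshold all local statistics are universal, without averaging over the energy.

\begin{theorem}\label{fixed}
Let $w_N\in\mathcal W_{d_N}$ with $d_N=o(N)$. There are sets $G_N\subset[0,N]$ of Lebesgue measure at least $N-C\sqrt{Nd_N}$ such that, for every choice of $u_N\in G_N$, the point process $\sum_i\delta_{\xi_i-u_N}$ converges in law to the $\Sine$ process of intensity one.
\end{theorem}

\begin{remark}
We obtain no rate of convergence for $\Delta_N$. We also do not treat invariant densities outside the class \eqref{ens}, such as those involving products of traces.
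\end{remark}

The limit will be identified by the following result. It is due to Bourgade and Huang \cite[Theorem 1.5]{BH} for rational $\beta$, which covers the three classical cases. It was extended to all $\beta>0$ in \cite[Corollary 2.8]{HP}. For a function $Y$ holomorphic near $z,z_1,\dots,z_n$ we put
\begin{equation}\label{loopexpr}
\Lambda[Y](z)=\big(Y(z)^2+\kappa Y'(z)\big)\prod_{j=1}^nY(z_j)
+\frac2\beta\sum_{j=1}^n\Big(\partial_{z_j}\frac{Y(z)-Y(z_j)}{z-z_j}\Big)\prod_{l\ne j}Y(z_l).
\end{equation}

\begin{theorem}[\cite{BH,HP}]\label{BHthm}
Let $\mu$ be a random point configuration on $\R$, with multiplicities allowed, such that $\int(1+t^2)^{-1}d\mu<\infty$ almost surely. Let $c$ be a real random variable and
\begin{equation}\label{nev}
Y(z)=c+\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\mu(t).
\end{equation}
Suppose that all moments of $Y(z)$ are locally bounded on $\C\setminus\R$ and that
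\begin{equation}\label{loop}
\E\,\Lambda[Y](z)=-\E\prod_{j=1}^nY(z_j)
\end{equation}
for all $n\ge0$ and $z,z_1,\dots,z_n\in\C\setminus\R$. Then $\mu$ is the $\Sine$ process of intensity $1/\pi$.
\end{theorem}

\section{Concentration for Arbitrary Weights}

In this section the weight need not be semiclassical.

\begin{theorem}\label{conc}
Let $w$ be any weight and $z\in\C\setminus\R$. If $X$ is the real or the imaginary part of $\eta\,(S(z)-\E S(z))$, then
\[
\E e^{tX}\le\exp\Big(\frac{t^2}\beta+\frac{\pi^2\beta}8\Big),\qquad t\in\R .
\]
In particular $\|S(z)-\E S(z)\|_p\le C_p/\eta$ for every $p<\infty$.
\end{theorem}

We use the inequality of Klartag and Lehec \cite{KL}, in the form given in \cite{HKS}. If $f_1,\dots,f_4:\mathbb Z^n\to[0,\infty)$ satisfy
\begin{equation}\label{KL}
f_1(h)f_2(\tilde h)\le f_3\Big(\Big\lfloor\frac{h+\tilde h}2\Big\rfloor\Big)f_4\Big(\Big\lceil\frac{h+\tilde h}2\Big\rceil\Big)\quad\text{for all }h,\tilde h\in\mathbb Z^n,
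\end{equation}
with coordinatewise rounding, then $(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4)$.

\begin{proof}
The class of weights is invariant under affine maps, so we may take $z=i$. Let $f$ be the real or imaginary part of $x\mapsto(x-i)^{-1}$. Then $|f'(x)|\le(1+x^2)^{-1}$ and $\int f'=0$.

Take two independent samples of \eqref{ens} and condition on their union $x_1<\dots<x_{2N}$. Put $\epsilon_j=1$ if $x_j$ belongs to the first sample and $\epsilon_j=-1$ otherwise. The weights cancel. The conditional law of $\epsilon$ on $\{\sum_j\epsilon_j=0\}$ is therefore proportional to
\[
\exp\Big(\frac\beta4\sum_{j\ne k}\epsilon_j\epsilon_k\log|x_j-x_k|\Big).
\]
Let $h(x)$ be the number of points of the first sample in $(-\infty,x]$, and let
\[
H(x)=\sum_{x_j\le x}\epsilon_j=2h(x)-\#\{j:x_j\le x\}.
\]
We identify $h$ with $(h(x_j))_j\in\mathbb Z^{2N}$. The admissible $h$ are those which increase from $0$ to $N$ by steps in $\{0,1\}$. The function $H$ has compact support.

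Choose $0<b<\min_j(x_{j+1}-x_j)$ and set $k(u)=u^{-2}\mathbf 1_{|u|>b}$. Let $L(u)=\log|u|$ for $|u|\ge b$ and $L(u)=\log b-1+|u|/b$ otherwise. Then $L''=(\int k)\delta_0-k$. Writing $\nabla H=H(x)-H(y)$ and integrating by parts twice, we get
\[
\sum_{j,l}\epsilon_j\epsilon_lL(x_j-x_l)=-\frac12\iint k(x-y)(\nabla H)^2\,dx\,dy .
\]
The diagonal terms on the left are constant. Hence the conditional probability of an admissible $h$ is
\[
p(h)=\mathrm{const}\cdot\exp\Big(-\frac\beta8\iint k(x-y)(\nabla H)^2\,dx\,dy\Big).
\]
We set $p(h)=0$ for all other $h$.

Let $h,\tilde h$ be admissible. Put $g=h-\tilde h$, and let $e\in\{0,1\}$ be the parity of $g$. The two rounded midpoints $h^\pm=(h+\tilde h\pm e)/2$ are admissible, and $H^\pm=(H+\tilde H)/2\pm e$. By the parallelogram identity, $p(h)p(\tilde h)=p(h^-)p(h^+)\exp(-\Gamma)$ with
\[
\Gamma=\frac\beta4\iint k(x-y)\big[(\nabla g)^2-(\nabla e)^2\big]\,dx\,dy .
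\]
The bracket is nonnegative, because $\nabla g$ is odd whenever $\nabla e\ne0$. It vanishes for $|x-y|\le b$, where $|\nabla g|\le1$. Since $(x-y)^2\le(1+x^2)(1+y^2)$, we obtain
\[
\Gamma\ge\frac\beta4\iint\frac{(\nabla g)^2-1}{(1+x^2)(1+y^2)}\,dx\,dy=\frac{\pi^2\beta}4(2v^2-1),
\]
where $v^2$ is the variance of $g$ under the standard Cauchy distribution.

Now let $Z(h)=\sum_j\epsilon_jf(x_j)=-\int Hf'$. Then $|Z(h)-Z(\tilde h)|=2|\int gf'|\le2\pi v$, so
\[
tZ(h)-tZ(\tilde h)-\Gamma\le\frac{2t^2}\beta+\frac{\pi^2\beta}4=:2\alpha .
\]
Thus \eqref{KL} holds for $f_1=p\exp(tZ)$, $f_2=p\exp(-tZ)$ and $f_3=f_4=p\exp(\alpha)$. The conditional law of $Z$ is symmetric, so the conditional expectation of $\exp(tZ)$ is at most $\exp(\alpha)$. Finally, $Z$ is the difference of two independent copies of $X$, and Jensen's inequality completes the proof.
\end{proof}

\section{The Loop Equation and the Expected Stieltjes Transform}

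From now on $w\in\mathcal W_d$. Let $\cP\subset\C$ consist of the zeros of $B$ and one arbitrary real point $x_*$, which serves only to make $\cP$ nonempty. Put $U=(B'-A)/B$. On $\R\setminus\cP$ the weight has a smooth version with $w'=-Uw$. For $z\notin\R\cup\cP$ define
\[
Y(z)=S(z)+\frac{U(z)}\beta,\qquad m(z)=\E Y(z),\qquad Q(z)=\E\big(Y(z)^2+\kappa Y'(z)\big).
\]

\begin{lemma}\label{rational}
The function $B^2Q$ is a real polynomial of degree at most $2d$, and
\begin{equation}\label{riccati}
|m(z)^2+\kappa m'(z)-Q(z)|\le C\eta^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
The left hand side of \eqref{riccati} is $|\E(S-\E S)^2|$, so the bound follows from Theorem \ref{conc}.

By the definition of $\mathcal W_d$, the function $Bw$ is absolutely continuous and decays faster than any power. Let $v(\lambda)=B(\lambda)/(\lambda-z)$. Integration by parts in each $\lambda_i$ gives
\[
\E\Big(\sum_iv'(\lambda_i)+\sum_i\frac{(A-B')(\lambda_i)}{\lambda_i-z}+\beta\sum_{i<j}\frac{v(\lambda_i)-v(\lambda_j)}{\lambda_i-\lambda_j}\Big)=0 .
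\]
Replace $v(\lambda)$ by $B(z)/(\lambda-z)$ and $(A-B')(\lambda_i)$ by $(A-B')(z)$. This changes the expectation by a real polynomial in $z$ of degree less than $d$, and turns it into
\[
-\frac\beta2B(z)\,\E\Big(S^2+\kappa S'+\frac2\beta US\Big)=-\frac\beta2B(z)\Big(Q-\frac{U^2}{\beta^2}-\frac{\kappa U'}\beta\Big).
\]
The first claim follows.
\end{proof}

We next solve \eqref{riccati} approximately.

\begin{lemma}\label{wkb}
Let $0<\delta\le\eta/2$ and $L>0$. Suppose that $D(z,\delta)$ avoids $\cP$ and that $|Q|\le L^2$ on this disc. Then
\begin{enumerate}[(a)]
\item $|m(z)|\le L+C/\delta$;
\item $|m(z)^2-Q(z)|\le C(L/\delta+\delta^{-2})$;
\item if also $|Q|\ge L^2/K$ on the disc, then one of the square roots $\omega$ of $Q(z)$ satisfies
\[
\Big|m(z)-\omega+\frac{\kappa Q'(z)}{4Q(z)}\Big|\le\frac{C_K}{L\delta^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Shrinking $\delta$ slightly, we may assume that $m$ is continuous on the closed disc. Let $\zeta$ maximise $(\delta-|\zeta-z|)|m(\zeta)|$. Call the maximum $X$, assume $X>0$, and put $r=\delta-|\zeta-z|$. Then $|m|\le2|m(\zeta)|$ on $D(\zeta,r/2)$, so $|m'(\zeta)|\le4|m(\zeta)|/r$. Multiplying \eqref{riccati} at $\zeta$ by $r^2$ gives $X^2\le4|\kappa|X+L^2\delta^2+C$. Hence $\delta|m(z)|\le X\le L\delta+C$.

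(b) Apply (a) at the points of $D(z,\delta/2)$, bound $m'(z)$ by Cauchy's estimate, and use \eqref{riccati}.

(c) If $L\delta$ is bounded in terms of $K$, then each of the three terms is $O_K(1/\delta)$, which suffices. Let $L\delta$ be large. By (b) and continuity, one holomorphic branch $\omega$ of $\sqrt Q$ satisfies $m-\omega=O_K(1/\delta)$ on $D(z,\delta/2)$. Thus $m'(z)=\omega'(z)+O_K(\delta^{-2})$. Inserting both estimates in \eqref{riccati} gives $2\omega(m-\omega)+\kappa\omega'=O_K(\delta^{-2})$ at $z$. Now divide by $2\omega$.
\end{proof}

To pass from $m$ to $\rho$ we use the Helffer--Sj\"ostrand formula. Fix a smooth $\chi:\R\to[0,1]$ which equals $1$ on $[-\frac14,\frac14]$ and is supported in $(-\frac13,\frac13)$. For $a\in\R$ and $t>0$ set
\[
\phi_{0,1}(x+iy)=\chi(y)\big(\chi(x)+iy\chi'(x)-\tfrac12y^2\chi''(x)\big),\qquad\phi_{a,t}(z)=\phi_{0,1}\Big(\frac{z-a}t\Big).
\]
The function $\phi_{a,t}$ equals $1$ on $D(a,t/4)$, is supported in $D(a,t/2)$, and satisfies
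\begin{equation}\label{dbar}
\int_\C|\bar\partial\phi_{a,t}|\,\eta^{-2}\,d^2z\le C/t .
\end{equation}
Let $\phi$ be one of these functions, or a difference of two of them, with support disjoint from $\cP$. For every $g$ holomorphic near the support of $\phi$, the Cauchy--Pompeiu formula gives
\begin{equation}\label{HS}
\sum_i\phi(\lambda_i)=\frac1\pi\int_\C\bar\partial\phi\;Y\,d^2z,\qquad
\int\phi\,d\rho=\frac1\pi\int_\C\bar\partial\phi\;(m-g)\,d^2z .
\end{equation}
The next lemma says that a region where $Q$ is large and positive contains almost no eigenvalues.

\begin{lemma}\label{gap}
Let $a\in\R$ and $M,K\ge1$. Let $(W,\tau,\phi)$ be one of the following:
\begin{enumerate}[(a)]
\item $W=D(a,t)$, \ $\tau(z)=t$, \ $\phi=\phi_{a,t}$;
\item $W=\{t_1/10<|z-a|<10t_2\}$ with $0<t_1\le t_2$, \ $\tau(z)=z-a$, \ $\phi=\phi_{a,8t_2}-\phi_{a,t_1}$.
\end{enumerate}
Suppose that $W$ avoids $\cP$ and that $f=\tau^2Q/M^2$ satisfies $\Re f\ge1/K$ and $|f|\le K$ on $W$. Then $\int\phi\,d\rho\le C_K/M$.
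\end{lemma}

\begin{proof}
With the principal square root, the functions
\[
g_\pm=\pm\frac{M\sqrt f}\tau-\frac{\kappa Q'}{4Q}
\]
are holomorphic on $W$ and commute with complex conjugation. Let $W'$ be $D(a,t/2)$ in case (a) and $\{t_1/4\le|z-a|\le4t_2\}$ in case (b). It contains the support of $\phi$. Lemma \ref{wkb}(c) with $\delta=\eta/2$ gives
\begin{equation}\label{minsign}
\min_\pm|m-g_\pm|\le\frac{C_K|\tau|}{M\eta^2}\qquad\text{on }W'\setminus\R .
\end{equation}
The difference $|g_+-g_-|$ is comparable to $M/|\tau|$. Hence, for a large constant $C_1=C_1(\beta,K)$, the minimising sign is locally constant on $\{z\in W':\Im z\ge C_1|\tau|/M\}$. This set is a circular segment, an annular sector, or empty, so the sign is constant on it. By symmetry the same sign is minimising on its mirror image. On the rest of $W'$ we have $|g_+-g_-|\le C_K|\tau|/(M\eta^2)$. Thus \eqref{minsign} holds with one fixed sign and a larger constant. Now apply \eqref{HS} and \eqref{dbar}.
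\end{proof}

\section{The Main Estimate}

\begin{definition}
For $x\in\R\setminus\cP$ with $Q(x)\ne0$, let $r(x)$ be the largest $r\le\dist(x,\cP)$ such that $|Q(z)/Q(x)-1|\le\frac12$ on $D(x,r)$. Set $R(x)=r(x)|Q(x)|^{1/2}$, and $R(x)=0$ at all other real points. For $M\ge1$ define
\[
\cB_M=\{x\in\R:\ Q(x)<0,\ R(x)\ge M\}.
\]
\end{definition}

The set $\cB_M$ plays the role of the bulk. For large $M$ the density of eigenvalues near $x\in\cB_M$ will turn out to be about $|Q(x)|^{1/2}/\pi$. So $R(x)$ measures the number of spacings over which $Q$ varies little.

\begin{theorem}[Main Estimate]\label{mainest}
For all $N$, $d$, $w\in\mathcal W_d$ and $M\ge1$ we have $\rho(\R\setminus\cB_M)\le CdM$.
\end{theorem}

We begin with two deterministic lemmas. Let $\cP$ be a finite nonempty set, symmetric under conjugation, and let $q$ be a real rational function with poles in $\cP$. Put $\ell=0$ on $\cP$, and elsewhere
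\[
\ell(z)=\sup\{r\le\dist(z,\cP):\ r^2|q|\le1\text{ on }D(z,r)\}.
\]
This is a complex version of the auxiliary length used for Schr\"odinger operators in \cite{Shen}. Comparing nested discs shows that $\ell$ is $1$-Lipschitz. Off $\cP$ we have $\ell>0$ and $|q|\le\ell^{-2}$. The following lemma is an instance of Hartogs' principle on the subharmonicity of radii.

\begin{lemma}\label{subh}
The function $-\log\ell$ is subharmonic on $\C\setminus\cP$. Let $\nu=\frac1{2\pi}\Delta(-\log\ell)$ be its Riesz measure there. If $\cP$ is as in Section 5 and $q=Q/M^2$, then $\nu(\C\setminus\cP)\le2d+1$.
\end{lemma}

\begin{proof}
Write $q=P_1/P_2$, where $P_1,P_2$ have degree at most $n$ and the zeros of $P_2$ lie in $\cP$. By the maximum principle, $\ell(z)$ is the least modulus of a number $h$ with $z+h\in\cP$ or $|h^2q(z+h)|=1$. Hence $1/\ell(z)$ is the larger of $1/\dist(z,\cP)$ and $\sup_{\theta\in\R}\varrho_\theta(z)$, where $\varrho_\theta(z)$ is the largest modulus of a root of the polynomial
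\[
u\mapsto u^{n+2}P_2(z+1/u)-e^{i\theta}u^nP_1(z+1/u).
\]
Its coefficients are holomorphic in $z$, and the leading one is $P_2(z)\ne0$. Vesentini's theorem \cite[Section 6.4]{Ra}, applied to the companion matrix, shows that $\log\varrho_\theta$ is subharmonic. Thus $-\log\ell$ is a continuous supremum of subharmonic functions, and so it is subharmonic.

Now let $q=Q/M^2$ and use Lemma \ref{rational}. Near a point $p\in\cP$ at which $B$ has order $k\ge0$, we have $\ell(z)\ge c|z-p|^{\max(k,1)}$ for some $c>0$ depending on $q$ and $\cP$. Near infinity, $\ell(z)\ge c|z|^{-d}$. Therefore $-\log\ell+\log|(z-x_*)B(z)|$ extends to a subharmonic function on $\C$ which is at most $(2d+1)\log|z|+O(1)$ at infinity. Its total Riesz mass is at most $2d+1$.
\end{proof}

\begin{lemma}\label{tri}
There is an absolute constant $K\ge1$ such that, for all $q$ and $\cP$, every $x\in\R\setminus\cP$ has at least one of the following properties.
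\begin{enumerate}[(I)]
\item $\ell(x)^2|q(x)|\ge\frac14$, and $|q(z)/q(x)-1|\le\frac12$ on $D(x,\ell(x))$.
\item There are real numbers $a\ne x$ and $\gamma\in[-K,K]$ such that, with $t=|x-a|$, the annulus $t/100\le|z-a|\le100t$ avoids $\cP$, the bound $|(z-a)^2q(z)-\gamma|\le10^{-3}$ holds on it, and the set $T=\cP\cap D(a,t/100)$ is nonempty.
\item The set $\Omega(x)=\{z:\ |z-x|\le K\ell(x),\ \ell(z)\ge\ell(x)/K\}$ satisfies $\nu(\Omega(x))\ge1/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(q_n,\cP_n,x_n)$ violates all three properties with $K=n$. After an affine change of variable, under which $q$ is multiplied by the square of the scale, we have $x_n=0$ and $\ell_n(0)=1$. Along a subsequence, $\ell_n$ converges locally uniformly to a $1$-Lipschitz function $\ell$ with $\ell(0)=1$. Since (III) fails, $\log\ell$ is harmonic on $\{\ell>0\}$. It is therefore subharmonic on all of $\C$.

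Suppose that $\ell$ has no zero. Then $\log\ell$ is harmonic and at most $\log(1+|z|)$, so $\ell\equiv1$. The sets $\cP_n$ leave every compact set, and hence $\max_{|z|\le1}|q_n|=1$ for large $n$. Since $|q_n|\le\ell_n^{-2}$, a subsequence of $q_n$ converges locally uniformly to a bounded entire function. This is a constant of modulus one. So (I) holds for large $n$, a contradiction.

Suppose that $\ell(a)=0$. Then $\log\ell(z)-\log|z-a|$ is subharmonic and nonpositive on $\C\setminus\{a\}$, and hence constant. Thus $\ell(z)=|z-a|/|a|$, and $a$ is real by symmetry. The sets $\cP_n$ leave every compact subset of $\C\setminus\{a\}$. A subsequence of $(z-a)^2q_n$ converges there to a bounded holomorphic function, which is a real constant $\gamma$. Finally, $D(a,|a|/100)$ meets $\cP_n$ for large $n$. Otherwise the maximum principle for $-\log\ell_n$ would keep $\ell_n(a)$ away from zero. So (II) holds for large $n$, again a contradiction.
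\end{proof}

\begin{proof}[Proof of the Main Estimate]
For $M\ge2$ put
\[
E_1=\{x:\ R(x)<M/2\},\qquad E_2=\{x:\ Q(x)>0,\ M/4\le R(x)<M/2\}.
\]
We will show that
\begin{equation}\label{twobounds}
\rho(E_1)\le CdM,\qquad\rho(E_2)\le Cd/M .
\end{equation}
Summing the second bound over $M=4,8,16,\dots$ gives $\rho\{Q>0,\,R\ge1\}\le Cd$. Together with the first bound, used with $2M$ in place of $M$, this proves the theorem.

Apply Lemma \ref{tri} to $q=Q/M^2$. Property (I) implies $R(x)\ge M/2$. Hence every point of $E_1\setminus\cP$ has property (II) or (III). Note that $\rho(\cP\cap\R)=0$ and $E_2\subset E_1$. Where necessary, $\rho$ denotes outer measure.

\smallskip\noindent
\emph{Points with property (III).} Consider such points $x_j$ for which the intervals $\{|x-x_j|\le\ell(x_j)/100\}$ are disjoint. If $z\in\Omega(x_j)$, then
\[
\frac{\ell(z)}{K+1}\le\ell(x_j)\le K\ell(z),\qquad|x_j-z|\le K^2\ell(z).
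\]
So each $z$ lies in at most $C$ of the sets $\Omega(x_j)$. By Lemma \ref{subh} there are at most $Cd$ points $x_j$. Take a maximal family. By the Lipschitz property, the intervals
\[
I_j=\{x:\ |x-x_j|\le\ell(x_j)/49\}
\]
cover all points with property (III).

Let $t=\ell(x_j)$. On $D(x_j,t)$ we have $|Q|\le M^2/t^2$. Lemma \ref{wkb}(a) gives
\begin{equation}\label{crude}
|m(z)|\le CM/t+C/\eta\le CMt/\eta^2
\end{equation}
on $D(x_j,t/2)$. By \eqref{HS} with $g=0$ and \eqref{dbar}, $\rho(I_j)\le\int\phi_{x_j,t}\,d\rho\le CM$.

Suppose now that $I_j$ contains a point $x\in E_2$. Then $\ell(x)\le M/\sqrt{Q(x)}\le4r(x)$, so $I_j$ has length at most $\ell(x)/24\le r(x)/6$. Thus $\phi_{x,r(x)}=1$ on $I_j$. On $D(x,r(x))$ the function $f=r(x)^2Q/M^2$ satisfies $\Re f\ge1/32$ and $|f|\le1$. Lemma \ref{gap}(a) gives $\rho(I_j)\le C/M$. The points with property (III) therefore obey both bounds in \eqref{twobounds}.

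\smallskip\noindent
\emph{Points with property (II).} These may occupy arbitrarily many scales, so we group them. For each of them choose data $(a,t,\gamma,T)$ as in (II), and call $T$ its \emph{type}. Suppose that two types $T,T'$ intersect and that $t\le t'$. Then $T\subset D(a',3t'/100)$. The annulus around $a'$ avoids $\cP$, so $T\subset T'$. Any two types are thus nested or disjoint, and there are at most $2|\cP|\le2d+2$ of them.

Fix a type $T$ and two points of this type, with data $(a_1,t_1,\gamma_1)$ and $(a_2,t_2,\gamma_2)$, where $t_1\le t_2$. Take $W$ and $\phi$ as in Lemma \ref{gap}(b), with $a=a_1$. Since the types agree, $|a_1-a_2|\le t_2/50$ and the closure of $W$ avoids $\cP$. Any point $x$ of type $T$ with $t_1\le t\le t_2$ satisfies $0.98\,t\le|x-a_1|\le1.02\,t$, and so $\phi(x)=1$. Moreover $\phi\ge0$ on $\R$.

The support of $\bar\partial\phi$ lies in the rings $t_1/4\le|z-a_1|\le t_1/2$ and $2t_2\le|z-a_1|\le4t_2$. For $z$ in the $j$-th ring, the disc $D(z,\eta/2)$ lies in the annulus of the $j$-th point, where $|Q|\le CM^2/t_j^2$. Hence \eqref{crude} holds on that ring with $t=t_j$, and $\int\phi\,d\rho\le CM$.

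Suppose in addition that both points belong to $E_2$. For each of them $r(x)\le\dist(x,\cP)\le1.01\,t$. Thus $t^2q(x)\ge(4.04)^{-2}$, and $\gamma_1,\gamma_2\ge1/20$. On the outer boundary circle of $W$, the quotient $(z-a_1)^2/(z-a_2)^2$ is within $1/100$ of $1$. Consequently $f=(z-a_1)^2q$ satisfies $\Re f\ge1/25$ and $|f|\le2K$ on both boundary circles, and hence on $W$. Lemma \ref{gap}(b) gives $\int\phi\,d\rho\le C/M$.

Neither bound depends on $t_2/t_1$. Letting $[t_1,t_2]$ exhaust the values of $t$ that occur, we find that the points of type $T$ have measure at most $CM$, and that those in $E_2$ have measure at most $C/M$. Summation over the types proves \eqref{twobounds}.
\end{proof}

\section{Proof of the Main Theorem}

We first determine the local statistics at points of $\cB_M$. We allow a change of measure far from the point, because this will show that distant windows decorrelate.

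\begin{lemma}\label{local}
Let $w_N$ be semiclassical weights, $M_N\to\infty$ and $x_N\in\cB_{M_N}$. Put $b_N=|Q(x_N)|^{1/2}$. Let $\Phi_N\ge0$ be uniformly bounded, with $\E\Phi_N=1$, and suppose that $\Phi_N$ depends only on the eigenvalues outside $\{b_N|\lambda-x_N|<M_N\}$. Then, under $\Phi_N\,d\mathbb P_{N,w_N}$, the point process
\[
\mu_N=\sum_i\delta_{b_N(\lambda_i-x_N)}
\]
converges in law to the $\Sine$ process of intensity $1/\pi$. Moreover, for $p<\infty$ and large $N$,
\begin{equation}\label{counts}
\|\mu_N([t-\tfrac14,t+\tfrac14])\|_p\le C_p,\qquad|t|\le M_N/4 .
\end{equation}
Here constants may also depend on the bound for $\Phi_N$.
\end{lemma}

\begin{proof}
After an affine change of variable, $x_N=0$ and $Q(0)=-1$. We write $Y_N$ for $Y$. In this proof, expectations and norms refer to $\Phi_N\,d\mathbb P_{N,w_N}$, while $m$ and $Q$ keep their original meaning. We shall use that a function $e$ holomorphic near $\{|z|\le L\}$ satisfies
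\begin{equation}\label{mult}
\max_{|z|\le L/2}|e(z)|\le C\int_0^{2\pi}|e(L\exp(i\theta))|\sin^2\theta\,d\theta .
\end{equation}
This is Cauchy's formula for $(1-z^2/L^2)^2e(z)$.

\smallskip\noindent
\emph{Step 1: tightness.} By the Schwarz lemma, $|Q(z)+1|\le|z|/M_N$ on $D(0,M_N)$. Theorem \ref{conc} and Lemma \ref{wkb}(a),(b) give
\begin{align}
\|Y_N(z)\|_p&\le C_p(1+1/\eta),&&|z|\le M_N/2,\label{Ybound}\\
\limsup_{N\to\infty}\|Y_N(i\eta)^2+1\|_p&\le C_p/\eta,&&\eta\ge1.\label{Yinf}
\end{align}
The bound \eqref{counts} follows from \eqref{Ybound}, \eqref{HS} and \eqref{dbar}. Hence every subsequence has a further subsequence along which $(Y_N,\mu_N)$ converges in law to some $(Y_\infty,\mu)$. The topologies are locally uniform convergence on $\C\setminus\R$ and vague convergence. Expectations of polynomials in the values and derivatives of $Y_N$ converge as well.

\smallskip\noindent
\emph{Step 2: the limit has the form \eqref{nev}.} By \eqref{counts}, the integral in \eqref{nev} converges almost surely, and its expected modulus is at most $C(1/\eta+\log(2+|z|))$. Let $e$ be $Y_\infty$ minus this integral.

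Let $\psi$ be a smooth compactly supported function which equals $1$ on $[-2L,2L]$. For large $N$ the function $Y_N(z)-\int\psi(t)(t-z)^{-1}d\mu_N$ is holomorphic on $D(0,2L)$, with expected modulus at most $C_\psi/\eta$. By \eqref{mult} these functions are tight on $D(0,L/2)$. As $L$ is arbitrary, $e$ extends almost surely to an entire function. A second application of \eqref{mult} gives $\E\max_{|z|\le L/2}|e|\le C\log L$ for $L\ge2$. By Cauchy's estimates $e$ is almost surely constant, and by symmetry it is real.

\smallskip\noindent
\emph{Step 3: the loop equations.} Fix $z_1,\dots,z_n\notin\R$, on which constants may now depend. Put $\Psi=\prod_jY_N(z_j)$ and $\mathcal L_N(z)=\E\,\Lambda[Y_N](z)$, see \eqref{loopexpr}. We claim that $\mathcal L_N$ extends holomorphically to $D(0,M_N)$.

Let $J\subset(-M_N,M_N)$ be a compact interval. Let $\psi$ be smooth, supported in $(-M_N,M_N)$ and equal to $1$ near $J$. Put $v(\lambda)=\psi(\lambda)/(\lambda-z)$. Moving an eigenvalue within $(-M_N,M_N)$ does not change $\Phi_N$. So integration by parts gives
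\[
\E\Big[\Big(\sum_i(v'-Uv)(\lambda_i)+\beta\sum_{i<j}\frac{v(\lambda_i)-v(\lambda_j)}{\lambda_i-\lambda_j}\Big)\Psi+\sum_iv(\lambda_i)\,\partial_{\lambda_i}\Psi\Big]=0 .
\]
Replace $(Uv)(\lambda)$ by $U(z)/(\lambda-z)$, and elsewhere replace $v(\lambda)$ by $1/(\lambda-z)$. For fixed $N$, this changes the integrand by a function which is holomorphic in $z$ near $J$ and bounded uniformly in the eigenvalues. We have
\[
\sum_i\frac{\partial_{\lambda_i}Y_N(z_j)}{\lambda_i-z}=-\partial_{z_j}\frac{S(z)-S(z_j)}{z-z_j},
\]
and $U$ is holomorphic on $D(0,M_N)$. The new expectation therefore differs from $-\frac\beta2\mathcal L_N(z)$ by a holomorphic function. This proves the claim.

By \eqref{Ybound} and Cauchy's estimates, $|\mathcal L_N(z)|\le C(1+\eta^{-2})$ for $|z|\le M_N/4$. By \eqref{mult}, $|\mathcal L_N|\le C$ on $D(0,M_N/8)$. Hence the limit $\E\,\Lambda[Y_\infty](z)$ extends to a bounded entire function, and is constant. To find the constant, let $z=i\eta$ with $\eta\to\infty$. By \eqref{Ybound}, $Y_\infty'(z)$ and the differentiated difference quotients tend to zero in every $L^p$. By \eqref{Yinf}, $Y_\infty(z)^2\to-1$ in every $L^p$. This proves \eqref{loop}, and Theorem \ref{BHthm} identifies $\mu$.
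\end{proof}

Take $\Phi_N=1$. By \eqref{counts}, the intensity of $\mu_N$ converges vaguely to $dt/\pi$. Since $\cN$ is monotone,
\begin{equation}\label{unfold}
\cN(x_N+t/b_N)-\cN(x_N)\to t/\pi\qquad\text{locally uniformly in }t .
\end{equation}
Consequently, for any $\Phi_N$ as in Lemma \ref{local}, the process $\sum_i\delta_{\xi_i-\cN(x_N)}$ converges to the $\Sine$ process of intensity one. Its counts in bounded sets have bounded moments.

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $M_N=\sqrt{N/d_N}$ and $G_N=\cN(\cB_{M_N})$. The map $\cN$ carries $\rho$ to Lebesgue measure on $[0,N]$. By the Main Estimate, $|G_N|\ge N-C\sqrt{Nd_N}$. The convergence has just been shown.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). It suffices to show that $\Delta_N(w_N)\to0$ for every sequence $w_N\in\mathcal W_{d_N}$. Keep $M_N$ and $G_N$ as above, fix $s\ge0$, and put
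\[
X(u)=\#\{i<N:\ \xi_i\in[u,u+1),\ \xi_{i+1}-\xi_i\le s\}.
\]
Then
\begin{equation}\label{avg}
\int_0^sd\sigma_N=\frac1N\int_{-1}^NX(u)\,du,\qquad\E X(u)\le1 .
\end{equation}
The variable $X(u)$ depends only on the unfolded points in $[u,u+1+s]$. As a function of the configuration it is almost surely continuous under the $\Sine$ law. Since Theorem \ref{fixed} holds for every choice of $u_N$, we have $\E X(u)\to F_\beta(s)$ uniformly for $u\in G_N$. By \eqref{counts} and \eqref{unfold}, the moments of $X(u)$ are uniformly bounded there.

Let $u_N,u_N'\in G_N$ with $|u_N-u_N'|\ge\sqrt N$. Write $u_N=\cN(x_N)$ with $x_N\in\cB_{M_N}$, and put $M_N'=\min(M_N/4,N^{1/4})$. By \eqref{counts}, the interval $\{b_N|\lambda-x_N|<M_N'\}$ has $\rho$-measure at most $CN^{1/4}$. So for large $N$ the variable $X(u_N')$ depends only on the eigenvalues outside this interval. Fix $k$ and apply Lemma \ref{local} with $M_N'$ in place of $M_N$ and with $\Phi_N$ proportional to $1+\min(X(u_N'),k)$. We obtain
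\[
\E\big[(X(u_N)-F_\beta(s))\big(1+\min(X(u_N'),k)\big)\big]\to0 .
\]
The moment bounds allow us to let $k\to\infty$. Hence
\[
\E\big[(X(u)-F_\beta(s))(X(u')-F_\beta(s))\big]\to0
\]
uniformly over $u,u'\in G_N$ with $|u-u'|\ge\sqrt N$. It follows that $N^{-1}\int_{G_N}(X(u)-F_\beta(s))\,du\to0$ in $L^2$. The complement of $G_N$ has measure $o(N)$, so \eqref{avg} gives
\begin{equation}\label{pointwise}
\E\Big|\int_0^sd\sigma_N-F_\beta(s)\Big|\to0 .
\end{equation}
We pass to the supremum as in \cite{KS,Sch}. Choose $s_j$ with $F_\beta(s_j)=j/k$ for $0<j<k$. The total mass of $\sigma_N$ is less than one, so monotonicity gives
\[
\sup_{s\ge0}\Big|\int_0^sd\sigma_N-F_\beta(s)\Big|\le\frac1k+\max_{0<j<k}\Big|\int_0^{s_j}d\sigma_N-F_\beta(s_j)\Big| .
\]
By \eqref{pointwise}, $\limsup\Delta_N(w_N)\le1/k$ for every $k$.

(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). Suppose that $d_N\ge cN$ along a subsequence, for some $c>0$. Let $n=\min(N,\lfloor d_N/2\rfloor)$ and
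\[
V(x)=\theta\prod_{j=1}^n(x-j)^2,\qquad\theta>0 .
\]
Divide $\R$ into intervals $J_1,\dots,J_n$ according to the nearest of the points $1,\dots,n$. Fix $N$ and let $\theta\to\infty$. Substitute $\lambda=j+u/\sqrt\theta$ on $J_j$ and use dominated convergence. The configurations with $k_j$ eigenvalues in $J_j$ then contribute to the partition function an amount asymptotic to a positive constant times
\[
\theta^{-N/2-(\beta/4)\sum_jk_j(k_j-1)} .
\]
The exponent is largest exactly when every $k_j$ equals $\lfloor N/n\rfloor$ or $\lceil N/n\rceil$. Choose $\theta$ so large that this event has probability at least $1-1/N$. Then $\rho(J_j)\le N/n+2$ for all $j$.

On this event every $J_j$ is occupied, so all unfolded spacings are at most $2N/n+4$. Along the subsequence this is bounded by a constant $s_0=s_0(c)$. Thus $\int_0^{s_0}d\sigma_N=1-1/N$ with probability at least $1-1/N$, and
\[
\limsup_{N\to\infty}\Delta_N(e^{-V})\ge1-F_\beta(s_0)>0 .
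\]
So (iii) fails, and the Main Theorem is proved.
\end{proof}

\end{document}
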